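\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ast@}{}
\newcommand{\st}{\alpha_{\mathrm{st}}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Contact tori without cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lerman's theorem that the contactomorphism
groups of the standard overtwisted 3-sphere, and of suitable
overtwisted lens spaces, contain infinitely many non-conjugate 2-tori.
The theory of contact cuts is replaced by one explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of Lerman's theorem \cite{Lerman} on
non-conjugate tori of contactomorphisms of overtwisted 3-manifolds.

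All our 3-manifolds are closed and oriented. A {\bf contact form} is a
1-form $\alpha$ with $\alpha\wedge d\alpha>0$, and its kernel $\xi$ is
a {\bf contact structure}. A {\bf contactomorphism} is a
diffeomorphism preserving $\xi$; it may reverse the co-orientation. A
{\bf 2-torus} of contactomorphisms is the image of an effective smooth
action of $\T^2=S^1\times S^1$ preserving $\xi$. We call $\xi$ {\bf
overtwisted} if some embedded disk has its boundary tangent to $\xi$
and is transverse to $\xi$ at all boundary points. Two contact
structures are {\bf homotopic} if they have contact forms that are
joined by a path of nowhere zero 1-forms.

We use one outside result.

\begin{theorem}[Eliashberg \cite{Eliash}]\label{thmE}
If two overtwisted contact structures on a closed oriented 3-manifold
are homotopic, then some diffeomorphism carries one to the other.
\end{theorem}

It is already needed to state Lerman's theorem: the {\bf standard
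overtwisted structure} $\zeta_0$ on $S^3$ is by definition the
overtwisted structure homotopic to the standard contact structure.

Lerman builds his examples by collapsing circles in the boundary of
$\T^2\times[0,1]$. He uses contact reduction and contact cuts to put
contact forms on the quotient, and symplectic cuts of $T^*\T^2$ to
recognize the standard structure among them. He then repeats the
construction for each lens space. Marinkovi\'c and Starkston \cite{MS}
describe the same examples by full Lutz twists, using an equivariant
normal form near a circle orbit. We write the forms directly on
$S^3\subset\C^2$, with no quotient construction, normal form or cut-off
function. Each property we need is then a computation of a few lines,
and the computations pass to lens spaces.

The examples, and the plan of combining Theorem~\ref{thmE} with a count
of components, are Lerman's. The forms also appear, in coordinates on a
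cube, in \cite[Example~1.9]{Dymara}, and similar trigonometric forms on
$S^3$ go back to Gonzalo and Varela \cite{GV}. Our homotopy is a global
version of the correction used in \cite{Lerman} and in the study of
Lutz twists (see \cite[Lemma~3.17]{Geiges} and \cite[Lemma~3.2]{Yau}).
To tell the tori apart we use the set on which a vector field is
tangent to $\xi$, as Lutz did for circle actions \cite{Lutz}. This
count does not depend on how the tori are parametrized, and it
distinguishes even their circle subgroups.

\section{Twisted forms}

\subsection{Twisted forms on the sphere}

The torus $\T^2$ acts on the unit sphere $S^3\subset\C^2$ by rotating
the coordinates $z_j=x_j+iy_j=|z_j|e^{i\theta_j}$. Put $h=|z_1|^2$. The
functions $(h,\theta_1,\theta_2)$ are coordinates on the dense open set
$\{0<h<1\}$, where the levels of $h$ are free orbits. The two remaining
levels are circles. The standard contact form, which orients $S^3$, is
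$$
\st=|z_1|^2\,d\theta_1+|z_2|^2\,d\theta_2 .
$$
For an integer $k\geq1$ set $c=2\pi k+\pi/2$ and
$$
\alpha_k=\sin(c|z_1|^2)\,d\theta_1+\sin(c|z_2|^2)\,d\theta_2,
\qquad \xi_k=\ker\alpha_k .
$$
Since $|z_2|^2=1-h$, we can also write
\begin{equation}\label{form}
\alpha_k=\sin(ch)\,d\theta_1+\cos(ch)\,d\theta_2 .
\end{equation}

\begin{proposition}\label{prop1}
The form $\alpha_k$ is a smooth $\T^2$-invariant contact form on $S^3$.
It is joined to $\st$ by a path of nowhere zero invariant 1-forms.
\end{proposition}

\begin{proof}
The form $|z_j|^2d\theta_j=x_j\,dy_j-y_j\,dx_j$ and the function
$\sin(cu)/u$ are smooth, so $\alpha_k$ is smooth. It is clearly
invariant. By \eqref{form},
\begin{equation}\label{vol}
\alpha_k\wedge d\alpha_k=c\,dh\wedge d\theta_1\wedge d\theta_2 ,
\end{equation}
while $\st\wedge d\st=dh\wedge d\theta_1\wedge d\theta_2$. Hence
$\alpha_k\wedge d\alpha_k=c\,\st\wedge d\st$ on a dense set, and so
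everywhere. Thus $\alpha_k$ is a contact form.

The required path is
\begin{equation}\label{path}
\beta_s=(1-s)\,\st+s\,\alpha_k+s(1-s)\,dh,\qquad 0\leq s\leq1 .
\end{equation}
Its endpoints are contact forms, so let $0<s<1$. Where $0<h<1$ we have
$\beta_s(\partial_h)=s(1-s)\neq0$. On the circle $h=1$ we have
$\beta_s(\partial_{\theta_1})=1$, and on the circle $h=0$ we have
$\beta_s(\partial_{\theta_2})=1$.
\end{proof}

\begin{proposition}\label{prop2}
The contact structure $\xi_k$ is overtwisted.
\end{proposition}

\begin{proof}
Note that $\pi/c<1$. The set
\begin{equation}\label{disk}
D=\{\,h\geq1-\pi/c,\ \ \theta_1=h\,\}
\end{equation}
is an embedded disk: it is the graph of $z_1=\sqrt h\,e^{ih}$, with
$h=1-|z_2|^2$, over $\{|z_2|^2\leq\pi/c\}$. The restriction of
$\alpha_k$ to $D$ is $\sin(ch)\,dh+\cos(ch)\,d\theta_2$. At points of
$\partial D$ we have $ch=2\pi k-\pi/2$, so the restriction equals
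$-dh$. This covector is nonzero and annihilates the tangent line of
$\partial D$.
\end{proof}

\subsection{Counting tori}

For a vector field $X$ and a contact structure $\xi$, let $n(X,\xi)$ be
the number of connected components of the set $\{x\mid X_x\in\xi_x\}$
that are two-dimensional tori. Evidently
$n(\chi_*X,\chi_*\xi)=n(X,\xi)$ for every diffeomorphism $\chi$. By a
{\bf generator} we mean a vector field
$a\,\partial_{\theta_1}+b\,\partial_{\theta_2}$ with constant
coefficients $(a,b)\neq(0,0)$.

\begin{proposition}\label{prop3}
For every generator $X$, the number $n(X,\xi_k)$ is $2k$ or $2k+1$.
\end{proposition}

\begin{proof}
For some constants $r>0$ and $\delta$ we have
$$
\alpha_k(X)=a\sin(ch)+b\cos(ch)=r\sin(ch+\delta).
$$
The zero set of this function consists of finitely many levels of $h$,
and the tori among them are the levels with $0<h<1$. For these values
of $h$, the angle $ch+\delta$ runs through an open interval of length
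$(2k+\frac12)\pi$. Such an interval contains $2k$ or $2k+1$ multiples
of $\pi$.
\end{proof}

\section{An application}

We can now prove the two theorems of \cite[Section~3]{Lerman}.

\begin{theorem}\label{main}
The contactomorphism group of $(S^3,\zeta_0)$ contains an infinite
sequence $T_1,T_2,\dots$ of pairwise non-conjugate 2-tori. In fact, for
$k\neq l$ no circle subgroup of $T_k$ is conjugate to a subgroup of
$T_l$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop1} and~\ref{prop2}, $\xi_k$ is overtwisted and
homotopic to the standard structure. So Theorem~\ref{thmE} gives a
diffeomorphism $\varphi_k$ carrying $\xi_k$ to $\zeta_0$, and
$T_k=\varphi_k\T^2\varphi_k\inv$ is a 2-torus of contactomorphisms of
$\zeta_0$.

Suppose a contactomorphism $\psi$ of $\zeta_0$ conjugates a circle
subgroup of $T_k$ into $T_l$. Then $\chi=\varphi_l\inv\psi\varphi_k$
carries $\xi_k$ to $\xi_l$ and conjugates the flow of some generator
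$X$ into $\T^2$. The conjugated flow is a nontrivial one-parameter
subgroup of $\T^2$; it is smooth, as one sees by applying it to a point
of a free orbit. Hence $\chi_*X$ is also a generator. Since
$n(X,\xi_k)=n(\chi_*X,\xi_l)$, Proposition~\ref{prop3} shows that
$\{2k,2k+1\}$ meets $\{2l,2l+1\}$. Therefore $k=l$.
\end{proof}

As in \cite{Lerman}, we count $S^1\times S^2$ among the lens spaces.
Every other lens space is a quotient $S^3/\Gamma$, where
$\Gamma\subset\T^2$ is generated by $(e^{2\pi i/p},e^{2\pi iq/p})$ for
coprime integers $p\geq1$ and $q$.

\begin{theorem}\label{lens}
Every lens space carries an overtwisted contact structure $\zeta$ for
which the conclusions of Theorem~\ref{main} hold. One may take $\zeta$
homotopic to the standard contact structure.
\end{theorem}

\begin{proof}
Consider first $S^3/\Gamma$. The function $h$ and the forms $\st$,
$\alpha_k$, $\beta_s$ are $\T^2$-invariant, so they descend. The disk
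$D$ embeds in the quotient, because each nontrivial element of $\Gamma$
preserves $h$ and changes $\theta_1$, and so moves $D$ off itself. The
2-torus $\T^2/\Gamma$ acts on the quotient. The levels of $h$ with
$0<h<1$ are its free orbits, and the other two levels are circles. Thus
Propositions~\ref{prop1}--\ref{prop3} hold on $S^3/\Gamma$, and the
proof of Theorem~\ref{main} applies with $\xi_1$ in place of $\zeta_0$.

It remains to treat
$$
S^1\times S^2=\{(z_1,z_2,h)\in\C^2\times\R\mid |z_1|=1,\ |z_2|^2+h^2=1\},
$$
whose standard contact form is $\st=h\,d\theta_1+|z_2|^2d\theta_2$.
Here $(h,\theta_1,\theta_2)$ are coordinates on $\{-1<h<1\}$, and the
levels $h=\pm1$ are circles. We keep the formulas \eqref{form},
\eqref{path} and \eqref{disk}, and check each step.
\begin{enumerate}
\item The form $d\theta_1$ is now smooth. The function $\cos(ch)$
vanishes at $h=\pm1$, so it is a smooth multiple of $1-h^2=|z_2|^2$.
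Hence $\alpha_k$ is smooth. It is a contact form by \eqref{vol}, since
$\st\wedge d\st=(1+h^2)\,dh\wedge d\theta_1\wedge d\theta_2$.

\item For $0<s<1$ we have $\beta_s(\partial_h)\neq0$ where $|h|<1$, and
$\beta_s(\partial_{\theta_1})=\pm1$ where $h=\pm1$.

\item The set $D$ is the graph of $z_1=e^{ih}$ over a cap in $S^2$, and
the computation in Proposition~\ref{prop2} is unchanged.

\item In Proposition~\ref{prop3} the open interval now has length
$2c=(4k+1)\pi$, so $n(X,\xi_k)$ is $4k$ or $4k+1$.
\end{enumerate}
The pairs $\{4k,4k+1\}$ are disjoint for different $k$, so the proof of
Theorem~\ref{main} applies again with $\zeta=\xi_1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Dymara}
K. Dymara, \emph{Legendrian knots in overtwisted contact structures},
arXiv:math/0410122.

\bibitem{Eliash}
Y. Eliashberg, \emph{Classification of overtwisted contact structures
on 3-manifolds}, Invent. Math. \textbf{98} (1989), 623--637.

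\bibitem{Geiges}
H. Geiges, \emph{Contact geometry}, arXiv:math/0307242.

\bibitem{GV}
J. Gonzalo and F. Varela, \emph{Mod\`eles globaux des vari\'et\'es de
contact}, Ast\'erisque \textbf{107--108} (1983), 163--168.

\bibitem{Lerman}
E. Lerman, \emph{Contact cuts}, Israel J. Math. \textbf{124} (2001),
77--92; arXiv:math/0002041.

\bibitem{Lutz}
R. Lutz, \emph{Structures de contact sur les fibr\'es principaux en
cercles de dimension trois}, Ann. Inst. Fourier \textbf{27} (1977),
no.~3, 1--15.

\bibitem{MS}
A. Marinkovi\'c and L. Starkston, \emph{Contact 3-manifolds that admit
a non-free toric action}, arXiv:2501.09386.

\bibitem{Yau}
M.-L. Yau, \emph{Vanishing of the contact homology of overtwisted
contact 3-manifolds}, arXiv:math/0411014.

\end{thebibliography}

\end{document}
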